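\documentclass[11pt,letterpaper]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fv}{\mathfrak v}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\wt}{\widetilde}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dist}{\operatorname{dist}}

\title{Holomorphic Anosov diffeomorphisms on infra-nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

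\begin{document}

\begin{abstract}
Let $f$ be a holomorphic Anosov diffeomorphism of a complex manifold homeomorphic to an infra-nilmanifold. We prove that $f$ is holomorphically affine, as conjectured by Ghys, if its complex codimension is at most two. This covers all complex dimensions up to five. In arbitrary codimension we reach the same conclusion if one invariant distribution is holomorphic, or if the linear model satisfies a cohomological condition. With no additional hypothesis, we show that the canonical bundle is torsion and that the conjugacy to the linear model preserves volume.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{Anosov diffeomorphism} of a closed connected manifold $M$ is a diffeomorphism $f$ whose derivative preserves a continuous splitting
\[
TM=E^s\oplus E^u,
\]
contracting the first summand and expanding the second at uniform exponential rates.

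All manifolds known to carry such a map are homeomorphic to infra-nilmanifolds, and the Anosov--Smale conjecture predicts that there are no others \cite{Sma}. On these manifolds, the work of Franks and Manning \cite{Fra,Man} provides a homeomorphism $h$ that conjugates $f$ to an affine map, its \emph{linear model}. For a typical smooth $f$, the map $h$ is singular and $f$ has no invariant volume.

Ghys \cite{Ghy} conjectured that this flexibility disappears over the complex numbers.
\begin{quote}\itshape
Up to biholomorphic conjugacy, the only holomorphic Anosov diffeomorphisms are the hyperbolic affine automorphisms of complex infra-nilmanifolds.
\end{quote}
Here a \emph{complex infra-nilmanifold} is an infra-nilmanifold $\Pi\backslash G$ whose complex structure lifts to a left-invariant one on the real nilpotent Lie group $G$.

Ghys settled the case of surfaces. Cantat \cite{Can} treated projective manifolds, in codimension one or with both distributions holomorphic. Zhang proved the conjecture for maps that are bi-Lipschitz conjugate to an affine model \cite{Zh1}, and then for all maps of complex codimension one \cite{Zh2}. The \emph{codimension} is the smaller of $\dim_\C E^s$ and $\dim_\C E^u$.

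The proof in \cite{Zh2} shows that the manifold is topologically a torus and that both distributions are holomorphic. Neither statement survives in higher codimension: see \cite[Example~1.5]{Can} and \cite[Section~5]{Zh2}. Zhang asks whether the conjecture holds on infra-nilmanifolds when both distributions are assumed to be holomorphic \cite[Section~1.2]{Zh2}. We show that one holomorphic distribution is enough, and that no regularity assumption is needed in codimension two.

Let $\fg=\fs\oplus\fu$ be the splitting of the Lie algebra of $G$ into the stable and unstable subalgebras of the linear model. We call $\fu$ \emph{pure} if the eigenvalues of the linear model on the middle cohomology $H^k(\fu,\C)$, where $2k=\dim\fu$, all have the same modulus. Purity of $\fs$ is defined in the same way. These conditions depend only on the action of $f$ on the fundamental group.

\begin{mainthm}\label{thm:A}
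Let $f$ be a holomorphic Anosov diffeomorphism of a complex manifold $X$ homeomorphic to an infra-nilmanifold. Suppose that at least one of the following holds:
\begin{enumerate}[\rm(a)]
\item $f$ has complex codimension at most two;
\item $E^s$ or $E^u$ is holomorphic;
\item $\fs$ or $\fu$ is pure.
\end{enumerate}
Then $f$ is biholomorphically conjugate to an affine automorphism of a complex infra-nilmanifold.
\end{mainthm}

Condition (a) is automatic when $\dim_\C X\le5$. Thus, in these dimensions, Ghys's conjecture follows from the Anosov--Smale conjecture. Our second result requires none of (a), (b), (c).

\begin{mainthm}\label{thm:B}
Let $f$ be any holomorphic Anosov diffeomorphism of a complex manifold $X$ homeomorphic to an infra-nilmanifold. Then a power of the canonical bundle $K_X$ is holomorphically trivial, and $f$ preserves the associated real-analytic volume. The normalized volume is the measure of maximal entropy, and $h$ sends it to Haar measure. At every periodic point, the stable and unstable Jacobians of $f$ agree with those of its linear model.
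\end{mainthm}

\subsection{Strategy of the proof}
After passing to a finite cover, the linear model is an automorphism $A$ of a nilmanifold $N=\Gamma\backslash G$. We make this reduction in the three theorems below, and write $d=\dim_\C X$ and $k=\dim_\C E^u$.

\subsubsection*{Invariant volume forms}
We first show that the complex unstable determinant is cohomologous to a constant.

\begin{theorem}\label{thm:form}
There are a nowhere vanishing H\"older section $\Omega^u$ of $\Lambda^k_\C(E^u)^*$, holomorphic on each unstable leaf, and a number $c\in\C^*$ such that
\[
f^*\Omega^u=c\,\Omega^u,\qquad |c|^2=\det(A|_\fu).
\]
Moreover, there is a class $[\omega]\in H^k(\fu,\C)$ with $A^*[\omega]=c[\omega]$, $\omega\wedge\omega=0$ and $\omega\wedge\bar\omega\ne0$.
\end{theorem}

Each unstable leaf carries a holomorphic volume form that is canonical up to a scalar. We regard these forms as one closed form with values in a unitary representation of the nilpotent group $\exp\fu$. Its product with its conjugate is positive, and this forces the representation to have an invariant vector. Theorem~\ref{thm:B} follows quickly.

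\subsubsection*{Smoothness along one foliation}
We say that $h$ is \emph{smooth along unstable leaves} if its restriction to each unstable leaf is a $C^\infty$ diffeomorphism onto its image, with leafwise derivatives that are continuous on $X$.

\begin{theorem}\label{thm:one}
The conjugacy $h$ is smooth along unstable leaves if $E^s$ is holomorphic, if $\fu$ is pure, or if $k\le2$.
\end{theorem}

In the first case, the fundamental group acts on the space of stable leaves by polynomial maps of bounded degree. In the other two we use that $g\,\Omega^u$ is closed for every holomorphic function $g$ on an unstable leaf. Rescaling by $f$ turns this fact into a left-invariant differential equation for $g\circ h^{-1}$. The equation is hypoelliptic when $\fu$ is pure. When $k=2$, a single impure case remains, and we treat it separately.

\subsubsection*{From one foliation to the other}
The last step holds in every codimension.

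\begin{theorem}\label{thm:two}
If $h$ is smooth along stable leaves or along unstable leaves, then $h$ is a biholomorphism for a left-invariant complex structure on $N$.
\end{theorem}

The corresponding regularity statement for real Anosov maps is false, by de la Llave's examples \cite{dlL}. Theorem~\ref{thm:A} is obtained by applying Theorem~\ref{thm:one} to $f$ or $f^{-1}$, followed by Theorem~\ref{thm:two}.

\subsection{Remaining obstructions}
We do not prove Ghys's conjecture in full. The topological hypothesis is used throughout, whereas in codimension one it is a conclusion of \cite{Ghy,Zh2}. On infra-nilmanifolds, the case left open is that in which (a), (b) and (c) all fail. The rescaled forms then have components of high weight that we cannot control. By Theorem~\ref{thm:two}, it would suffice to overcome this on one of the two sides.

\subsection{Structure of the paper}
Theorems~\ref{thm:form} and~\ref{thm:B} are proved in Section~\ref{sec:form}, Theorem~\ref{thm:one} in Section~\ref{sec:one}, and Theorem~\ref{thm:two} in Section~\ref{sec:two}. Section~\ref{sec:ex} gives pure non-toral examples in every codimension greater than one.

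\section{Proof of Theorem~\ref{thm:form}}\label{sec:form}

We use $h$ to identify $X$ with $N$, and $\wt X$ with $G$, as topological spaces. Then $f=A$, and the letters $X$ and $N$ indicate which smooth structure is meant. Put $U=\exp\fu$ and $S=\exp\fs$. These groups act freely on the right, with orbits $W^u(x)=xU$ and $W^s(x)=xS$. The leaves are complex submanifolds of $X$. Let $m$ be the Haar probability measure on $N$, and $da$ a Haar measure on $U$. Fix a left-invariant metric on $U$ that is expanded by $A$, and let $|a|$ be the distance from $a$ to the identity $e$.

The maps $h^{\pm1}$ and the bundles $E^s,E^u$ are H\"older continuous. We also use three standard facts.
\begin{enumerate}[(F1)]
\item If $F$ is H\"older on $N$ and $\chi$ is H\"older with compact support on $U$, then $\int\chi(a)F(A^n(xa))\,da$ tends to $\int\chi\,da\int F\,dm$ exponentially fast, uniformly in $x$ \cite{GS}. In particular, the action of $U$ is minimal, and $m$ is its only invariant probability measure.
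\item A hyperbolic nilmanifold automorphism is mixing. Hence a finite-dimensional invariant subspace of $L^2$ consists of constants.
\item (Journ\'e \cite{Jou}) A function that is uniformly $C^\infty$ along two transverse continuous foliations with uniformly $C^\infty$ leaves is $C^\infty$.
\end{enumerate}
By (F3), $h$ is smooth along unstable leaves if and only if the projection $\wt X\to G/S$ is a smooth submersion. The letter $C$ stands for a constant whose value may vary.

\subsection{Cohomology of nilpotent groups}
Let $V$ be a simply connected nilpotent Lie group with Lie algebra $\fv$. For a $\fv$-module $E$, let $C^\bullet(E)=\Lambda^\bullet\fv^*\otimes E$ be the Chevalley--Eilenberg complex. If $E$ is a space of functions on which $V$ acts by right translations, this is a complex of differential forms along the orbits. By Cartan's formula, $Y\in\fv$ acts on $C^\bullet(E)$ by $L_Y=d\iota_Y+\iota_Yd$. So the complex is exact whenever some polynomial in the $L_Y$ without constant term is invertible.

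Let $\cH$ be a unitary representation of $V$. Write $\cH^\infty$ for its smooth vectors and $Q$ for the orthogonal projection onto its invariant vectors. If $\dim V$ is even, define a pairing in middle degree by
\[
[\sigma\otimes v,\sigma'\otimes v']\,\mathrm{vol}=\langle v,v'\rangle\,\sigma\wedge\sigma',
\]
where $\sigma,\sigma'$ are real and $\mathrm{vol}$ is a fixed volume element of $\fv$. Since $V$ is unimodular and acts unitarily, exact forms pair trivially with closed forms.

Part (i) of the next lemma is a form of the vanishing of reduced cohomology for nilpotent groups; see Blanc \cite{Bla} and Shalom \cite{Sha}.

\begin{lemma}\label{lem:exact}
Let $W$ be a finite-dimensional unipotent representation of $V$.
\begin{enumerate}[\rm(i)]
\item The kernel of $Q$ is an orthogonal sum of subrepresentations $\cH_i$ for which $C^\bullet(W\otimes\cH_i^\infty)$ is exact. In particular, closed forms $\alpha,\beta\in C^\bullet(\cH^\infty)$ of middle degree satisfy
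\begin{equation}\label{eq:pairing}
[\alpha,\beta]=[Q\alpha,Q\beta].
\end{equation}
\item Suppose that $V\subset G$ contains $U$ or $S$. Then $C^\bullet(W\otimes C_0^\infty(N))$ is exact, where $C_0^\infty(N)$ is the space of smooth functions of mean zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $L_Y=D_Y+R_Y$, where $R_Y$ is the action on $\Lambda^\bullet\fv^*\otimes W$ and $D_Y$ the action on the last factor. The $R_Y$ are strictly triangular in a common basis.

(i) Choose ideals $\fv_j=\fv_{j-1}\oplus\R Y_j$ with $\fv_0=0$ and $[\fv,\fv_j]\subset\fv_{j-1}$. Let $\mathcal K_j$ be the subrepresentation of vectors fixed by $\exp\fv_j$. On $\mathcal K_{j-1}\ominus\mathcal K_j$, the skew-adjoint operator $D_{Y_j}$ is injective and commutes with $V$. Its spectral subspaces $2^l\le|D_{Y_j}|<2^{l+1}$ are therefore subrepresentations, and $L_{Y_j}$ is invertible on each of the corresponding complexes. These subspaces are the $\cH_i$.

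(ii) Let $(Z_j)$ be the upper central series of $G$. Then $C_0^\infty(N)$ is the finite direct sum of the spaces $\mathcal E_j$ of $Z_j$-invariant functions with mean zero on each $Z_{j+1}$-orbit. The group $Z_{j+1}$ acts on $\mathcal E_j$ through a torus, commuting with $G$. Suppose that $U\subset V$, the other case being symmetric, and choose $Y_1,\dots,Y_r\in\fu$ giving a basis of the unstable subspace of this torus.

A nonzero character $\xi$ of the torus satisfies $\sum_l|\xi(Y_l)|^2\ge C^{-1}|\xi|^{-C}$. Indeed, $O(\log(2+|\xi|))$ iterates of $A$ make the stable part of $\xi$ small, while $\xi$ remains a nonzero lattice point. By Fourier expansion, $\sum_lD_{Y_l}^2$ is invertible on $\mathcal E_j$. Hence so is the triangular operator $\sum_lL_{Y_l}^2$.
\end{proof}

\subsection{A twisted volume form}
Let $L$ be one of the complex line bundles $\Lambda^kE^u$ and $\Lambda^dTX$, with a continuous Hermitian metric. Choose a H\"older family $I_{xy}\colon L_x\to L_y$ of identifications of nearby fibers. The usual unstable holonomies of $L$ are
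\[
T_{xy}=\lim_{n\to\infty}Df^n\circ I_{f^{-n}x,f^{-n}y}\circ Df^{-n},\qquad y\in W^u(x).
\]
Since $L$ has rank one, the limit converges exponentially on local leaves and does not depend on $I$. The maps $T_{xy}$ are H\"older, commute with $Df$, and satisfy $T_{yz}T_{xy}=T_{xz}$. Computing the limit in holomorphic frames along plaques shows that $y\mapsto T_{xy}\xi$ is holomorphic on $W^u(x)$. Stable holonomies $T^s$ are defined in the same way. A continuous nowhere vanishing section $s$ with $Df\,s=c\,s\circ f$ is parallel for both: the ratio $s(y)/T_{xy}s(x)$ is constant along orbits and tends to $1$.

Now take $L=\Lambda^kE^u$ and put $J(x,a)=\|T_{xa,x}\|^2$. Then $J(x,ab)=J(x,a)J(xa,b)$. Since $O(\log(2+|a|))$ iterates of $A^{-1}$ bring $a$ into the unit ball, $J(x,a)\le(2+|a|)^C$. The next construction is that of Patterson \cite{Pat}.

\begin{lemma}\label{lem:measure}
There is a probability measure $\nu$ on $N$ such that
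\begin{equation}\label{eq:conformal}
\int F(xa)J(x,a)\,d\nu(x)=\int F\,d\nu\qquad\text{for all }a\in U,\ F\in C^0(N).
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_0$, and let $\nu_\varepsilon$ be the normalization of the finite measure $\int e^{-\varepsilon|b|}J(x_0,b)\,\delta_{x_0b}\,db$. For $F>0$ and $\nu=\nu_\varepsilon$, the substitution $b\mapsto ba^{-1}$ shows that the ratio of the two sides of \eqref{eq:conformal} lies between $e^{-\varepsilon|a|}$ and $e^{\varepsilon|a|}$. Take a weak limit as $\varepsilon\to0$.
\end{proof}

By \eqref{eq:conformal}, the formula $(a\cdot s)(x)=T_{xa,x}s(xa)$ defines a unitary representation of $U$ on the space $\cH=L^2(\nu;L)$ of sections.

We need a version of the identity $N\to X$ that is smooth along leaves. Let $\chi\ge0$ be a smooth function on $U$ with integral one and small support around $e$. Define $\psi(x)$ as the Riemannian center of mass, in the leaf $W^u(x)$, of the image of $\chi(a)\,da$ under $a\mapsto xa$. Thus
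\[
\psi(x)=x\,\tau(x),\qquad \tau\colon N\to U\ \text{continuous and uniformly small}.
\]
The map $\psi_x\colon b\mapsto\psi(xb)$ is the center of mass for the density $\chi(b^{-1}a)$, so it is smooth by the implicit function theorem. Its derivatives are H\"older in $x$, because $h^{-1}$ is H\"older and the local leaves vary H\"older continuously in every $C^r$ topology.

The formula
\[
\Omega^x_y(v_1,\dots,v_k)=T_{yx}(v_1\wedge\dots\wedge v_k)
\]
defines an $L_x$-valued holomorphic $k$-form on $W^u(x)$. It is closed because it has top holomorphic degree. Let $\alpha(x)\in\Lambda^k\fu^*\otimes L_x$ be the value of $\psi_x^*\Omega^x$ at $e$. Its value at $a$ is then $T_{xa,x}\alpha(xa)$. So $\alpha$ is a closed element of $C^k(\cH^\infty)$.

\begin{lemma}\label{lem:positive}
We have $[\alpha,\alpha]\ne0$.
\end{lemma}

\begin{proof}
As $N$ is connected, we can orient $U$ so that all the homeomorphisms $a\mapsto xa$ onto unstable leaves preserve orientation. Then $\psi_x$ is proper of degree one. Define a continuous function $\varrho$ on $N$ by $i^{k^2}\alpha\wedge\bar\alpha=\varrho\,da$. The pullback under $\psi_x$ of the positive volume form $i^{k^2}\Omega^x\wedge\overline{\Omega^x}$ is $\varrho(xa)J(x,a)\,da$. Integrating the function $xb\mapsto\chi(b)$ against this volume form, we find
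\[
\int_U\chi(a\tau(xa))\,\varrho(xa)\,J(x,a)\,da>0\qquad\text{for every }x.
\]
Integrate with respect to $\nu$ and use \eqref{eq:conformal}. The result is
\[
0<\iint\chi(a\tau(x))\,\varrho(x)\,da\,d\nu(x)=\int\varrho\,d\nu=i^{k^2}[\alpha,\alpha].\qedhere
\]
\end{proof}

\subsection{Removing the twist}
By Lemma~\ref{lem:positive} and \eqref{eq:pairing}, $\cH$ contains an invariant unit vector $s$. The probability measure $|s|^2\nu$ is $U$-invariant, so it equals $m$. Thus $s$ is defined and nonzero $m$-almost everywhere. The function $Df\,s(x)/s(fx)$ is $U$-invariant, hence almost everywhere equal to a constant $c\in\C^*$.

We show that $s$ has a H\"older version by the classical argument of Liv\v sic. Choose a compact set $K$ with $m(K)>1/2$ on which $s$ is continuous and nonzero. Let $\mathcal G$ be the set of points along whose orbits $Df\,s=c\,s\circ f$ holds, and which visit $K$ with frequency $m(K)$ in both time directions. It has full measure. Two points of $\mathcal G$ visit $K$ simultaneously infinitely often, in the past and in the future. So, on $\mathcal G$, the section $s$ is parallel for $T$ and $T^s$.

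In a small product box, $m$ is equivalent to a product measure. Choose $x\in\mathcal G$ such that almost every point of $W^s_{\rm loc}(x)$ is in $\mathcal G$. For almost every $y$ in the box,
\[
s(y)=T_{y'y}T^s_{xy'}s(x),\qquad y'=W^s_{\rm loc}(x)\cap W^u_{\rm loc}(y).
\]
The right side is H\"older and nowhere zero. We may therefore take $s$ to be so, and then $s$ is parallel everywhere. Its dual section $\Omega^u$ is holomorphic along leaves and satisfies $f^*\Omega^u=c\,\Omega^u$.

Now repeat the construction with the metric for which $|s|=1$. Then $J=1$, and we can take $\nu=m$, $\cH=L^2(m)$ and $\alpha=\psi^*\Omega^u$. Put
\[
\omega=Q\alpha=\int\alpha\,dm\in\Lambda^k\fu^*\otimes\C.
\]
This form is closed. Applying \eqref{eq:pairing} to the pairs $(\alpha,\alpha)$ and $(\alpha,\bar\alpha)$ gives $\omega\wedge\bar\omega\ne0$ and $\omega\wedge\omega=0$.

The maps $\psi\circ A$ and $f\circ\psi$ are uniformly close along leaves. A leafwise geodesic homotopy between them gives $A^*\alpha-c\,\alpha=d\beta$, with $\beta$ and its leafwise derivatives continuous. Averaging, we get $A^*[\omega]=c[\omega]$. Since $\omega\wedge\bar\omega$ generates $H^{2k}(\fu,\C)$, it follows that $|c|^2=\det(A|_\fu)$. This proves Theorem~\ref{thm:form}.

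\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Theorem~\ref{thm:form}, applied to $f$ and to $f^{-1}$, gives forms $\Omega^u$ and $\Omega^s$ and the assertion on periodic points. Their product $\Omega$ is a continuous nowhere vanishing section of $K_X$, and $f$ multiplies it by a constant of modulus one. So $\Omega$ is parallel for both holonomies of $K_X$, and hence holomorphic along both foliations. By (F3) it is smooth, and therefore holomorphic.

The volume $|\Omega|^2$ is invariant. By Pesin's formula its entropy is $\log|c|^2=h_{\rm top}(A)$. The measure of maximal entropy is unique, so the normalized volume is $m$. Finally, the deck group of the finite cover by a nilmanifold acts on $H^0(K_X)=\C\Omega$ through a character. Hence $|\Omega|^2$ and a power of $\Omega$ descend to the original manifold.
\end{proof}

\begin{lemma}\label{lem:volume}
The pullback of the leaf volume under $a\mapsto xa$ lies between $C^{-1}da$ and $C\,da$, with $C$ independent of $x$.
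\end{lemma}

\begin{proof}
Let $\mu=|\Omega^u|^2$, and let $B\subset U$ be a ball about $e$. By compactness, $\mu(xB)$ is bounded above and below. Since $|c|^2=\det(A|_\fu)$, the same bounds hold, up to a fixed factor, for the function $a\mapsto\mu(xa\,A^{-n}B)/\int_{A^{-n}B}db$. As $n\to\infty$, these densities converge weakly to the pullback of $\mu$.
\end{proof}

Call a function $g$ on an open subset of $U$ \emph{$x$-holomorphic} if $xa\mapsto g(a)$ is holomorphic. By Lemma~\ref{lem:volume}, such functions obey interior Cauchy estimates on the leaf in terms of their $L^2(da)$ norms, uniformly in $x$. By Montel's theorem, if $x_j\to x$, then an $L^2$ limit of $x_j$-holomorphic functions is $x$-holomorphic.

We will use one more construction. Suppose that $V\subset G$ is a connected subgroup and that $\wt X\to G/V$ is a smooth submersion. Then the identity can be approximated by smooth maps
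\begin{equation}\label{eq:smoothing}
\psi\colon N\to X,\qquad \psi'\colon X\to N
\end{equation}
that move each point a short distance along its $V$-orbit. To obtain them, take any smooth approximation and project it to the nearest point of the correct plaque. Both compositions are smoothly homotopic to the identity along the orbits.

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

Let $p\in N$ be the class of the identity, a fixed point of $f$.

\begin{lemma}\label{lem:PD}
There is a biholomorphism $\varphi\colon W^u(p)\to\C^k$ such that the ratio of $\log(2+|\varphi(pa)|)$ to $\log(2+\|\log a\|)$ is bounded above and below by positive constants.
\end{lemma}

\begin{proof}
By the Poincar\'e--Dulac theorem \cite[Appendix]{RR}, some biholomorphism $\varphi$ with $\varphi(p)=0$ conjugates $f^{-1}|_{W^u(p)}$ to a triangular polynomial automorphism whose iterates have bounded degree. The coordinates of these iterates span a finite-dimensional space of polynomials, on which $f^{-1}$ acts as an invertible linear contraction. Both logarithms are therefore comparable to $1+n$, where $n$ is the time that $f^{-1}$ needs to bring $pa$ into a fixed neighborhood of $p$.
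\end{proof}

\subsection{A holomorphic stable distribution}
The argument here is in the spirit of the rigidity of polynomial crystallographic actions \cite{BD}.

If $E^s$ is holomorphic, so are the stable holonomies. Identify $G/S$ with $U$, and then with $\C^k$ by $\varphi$. The projection $\wt X\to\C^k$ is a holomorphic submersion, and $\Gamma\rtimes\langle A\rangle$ acts on $\C^k$ by biholomorphisms. In exponential coordinates on $U$, this group acts by polynomial maps of bounded degree. By Lemma~\ref{lem:PD} and Liouville's theorem, the same is true in the coordinates $\varphi$.

The translates of the coordinate functions thus span a finite-dimensional space $E$ of holomorphic functions. Evaluation gives a map $\ev\colon G/S\to E^*$, a representation $\rho$ of $\Gamma$ on $E^*$, and an operator $B$ such that
\[
\ev(\gamma y)=\rho(\gamma)\ev(y),\qquad \ev(Ay)=B\ev(y),\qquad \rho(A\gamma)=B\rho(\gamma)B^{-1}.
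\]

The identity component of the Zariski closure of $\rho(\Gamma)$ is nilpotent, so it is the product of a torus and a unipotent group. Let $\Gamma_0$ be its preimage in $\Gamma$. The weights of the torus define finitely many characters of $\Gamma_0$, and $A$ permutes them. No power of $A$ has the eigenvalue $1$ on $H_1(\Gamma_0,\Q)$, so these characters have finite order. Their common kernel $\Gamma_1$ is an $A$-invariant lattice on which $\rho$ is unipotent.

By Malcev's theorem, $\rho|_{\Gamma_1}$ extends uniquely to a unipotent representation $\hat\rho$ of $G$, and $\hat\rho(Ax)=B\hat\rho(x)B^{-1}$. The continuous map
\[
v(x)=\hat\rho(x)^{-1}\ev(xS)
\]
descends to $\Gamma_1\backslash G$ and satisfies $v\circ A=Bv$. By (F2) it is constant. Hence $\ev(xy)=\hat\rho(x)\ev(y)$ for all $x\in G$ and $y\in G/S$. Since $E$ contains the coordinates, the action of $G$ on $\C^k$ is smooth. It is transitive with stabilizer $S$, so the identification $G/S\to\C^k$ is a diffeomorphism. Therefore $\wt X\to G/S$ is a smooth submersion.

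\subsection{The pure case}
Grade $\fu$ and $\Lambda^\bullet\fu^*$ by \emph{weight}, the logarithm of the modulus of the eigenvalues of $A$. Put $w_0=\log|c|$, so that top-degree forms have weight $2w_0$. On differential forms on $U$, write $d=d_0+d_1$. Here $d_0$ is the differential of $\Lambda^\bullet\fu^*$, which preserves weight, and $d_1$ differentiates the coefficients and raises weight. The components of $\omega$ of weight other than $w_0$ are $d_0$-exact, and in this section we discard them.

The next lemma does not require purity. It plays the role of the pullback theorem of Kleiner, M\"uller and Xie \cite{KMX}, for a map $h$ that is only H\"older.

\begin{lemma}\label{lem:rescale}
Let $g$ be $x$-holomorphic on an open subset of $U$. On every relatively compact open subset there are smooth closed $k$-forms $\alpha_n$ with the following properties. Their components of weight less than $w_0$ tend to zero. Their components of weight $w_0$, taken modulo $\operatorname{im}d_0$, tend to $g\,\omega$ as distributions.
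\end{lemma}

\begin{proof}
The maps $\psi_n=f^{-n}\circ\psi\circ A^n$ converge to the identity exponentially fast. Regard $g$ as a function on the leaf, and let $\alpha_n$ be the pullback of $g\,\Omega^u$ under $a\mapsto\psi_n(xa)$. This form is closed, and
\[
\alpha_n(a)=g_n(a)\,M^n\alpha(A^n(xa)),\qquad M=c^{-1}A^*,
\]
where $g_n\to g$ exponentially fast. In weight less than $w_0$, we have $M^n\to0$. In weight $w_0$, the norm of $M^n$ grows at most polynomially, and $M^n\omega\equiv\omega$ modulo $\operatorname{im}d_0$. Since $g$ and $\alpha$ are H\"older, (F1) gives the claim.
\end{proof}

Assume that $\fu$ is pure, so that $H^k(\fu,\C)$ is concentrated in weight $w_0$. We eliminate the components of higher weight as in the construction of Rumin's complex \cite{Rum}.

Choose a graded complement $\mathcal C$ of $\operatorname{im}d_0$ in $\Lambda^k\fu^*\otimes\C$ that contains $\omega$. For each weight $w\ge w_0$, in increasing order, subtract from $\alpha_n$ the differential of a form of weight $w$ so that the component $\alpha_n^{(w)}$ takes values in $\mathcal C$. This leaves the lower weights unchanged. Afterwards, $\alpha_n^{(w_0)}\to g\,\omega$.

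For $w>w_0$, purity says that $d_0$ is injective on the weight $w$ part of $\mathcal C$. Let $d_0^{-1}$ be a left inverse. The equation $d\alpha_n=0$ gives
\[
\alpha_n^{(w)}=-d_0^{-1}(d_1\alpha_n)^{(w)},
\]
and the right side involves only components of lower weight. By induction, $\alpha_n$ converges as a distribution to
\[
\cD g=g\,\omega+\sum_{w>w_0}\cD_wg,
\]
where $\cD_w$ is a left-invariant differential operator, homogeneous of degree $w-w_0$, with values in forms of weight $w$. It does not depend on $g$ or $x$. The limit is closed, so
\begin{equation}\label{eq:system}
R_jg=0\quad\text{for all }j,
\end{equation}
where the $R_j$ are the scalar components of $d\circ\cD$ in a graded basis. Each $R_j$ is homogeneous of positive degree.

We now use the theorem of Helffer and Nourrigat \cite{HN}: \emph{a homogeneous left-invariant differential operator on a graded nilpotent Lie group is hypoelliptic if it is injective on the smooth vectors of every nontrivial irreducible unitary representation.}

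Let $v$ be such a smooth vector, and suppose that all $R_j$ annihilate it. Then $\cD v$ is closed, so $[\cD v,\cD v]=0$ by \eqref{eq:pairing}. Products of total weight greater than $2w_0$ vanish, so this reads $\|v\|^2\,\omega\wedge\bar\omega=0$. Hence $v=0$.

The homogeneity of the bracket and of the $R_j$ amounts to finitely many integer linear relations among the weights of $\fu$. We can therefore replace these weights by positive integers without losing it. For suitable integers $n_j\ge1$, the operator $R=\sum_j(R_j^*R_j)^{n_j}$ is then homogeneous. It has the same smooth null vectors as the system $(R_j)$, so it is hypoelliptic.

By \eqref{eq:system}, every $x$-holomorphic function is smooth on $U$. By the closed graph theorem, the $C^0$ and $C^\infty$ topologies agree on local solutions of $Rg=0$. Applying this to the coordinates of holomorphic charts of $X$, we see that $a\mapsto xa$ is smooth, with derivatives continuous in $x$. Its Jacobian does not vanish, by Lemma~\ref{lem:volume}. So $h$ is smooth along unstable leaves.

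\subsection{Unstable dimension at most two}
If $k=1$, then $\omega$ and $\bar\omega$ span $H^1(\fu,\C)$, and $\fu$ is pure. Assume from now on that $k=2$ and that $\fu$ is not pure.

\begin{lemma}\label{lem:abelian}
The algebra $\fu$ is abelian. It has a real-linear coordinate system $(z,\zeta)\colon\fu\to\C^2$ in which $\omega=dz\wedge d\zeta$ and $A(z,\zeta)=(\mu_1z,\mu_2\zeta)$, with $1<|\mu_1|<|\mu_2|$.
\end{lemma}

\begin{proof}
The nilpotent Lie algebras of dimension four are the filiform algebra, the product of the Heisenberg algebra with $\R$, and $\R^4$. Their second Betti numbers are $2$, $4$ and $6$, and their intersection forms have signature zero. The intersection form pairs weight $w$ with weight $2w_0-w$, so the weight $w_0$ part of $H^2(\fu,\R)$ also has signature zero. It contains the definite plane spanned by the real and imaginary parts of $\omega$. Thus it has dimension at least four.

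As $\fu$ is not pure, $\fu=\R^4$ and this dimension is exactly four. If $w_1\le\dots\le w_4$ are the weights of $\fu$, all the sums $w_i+w_j$ with $i<j$, except $w_1+w_2$ and $w_3+w_4$, must equal $w_0$. Hence $w_1=w_2<w_3=w_4$. Write $\fu=\fu_1\oplus\fu_2$ accordingly. Then $\omega\in\fu_1^*\otimes\fu_2^*\otimes\C$. Since $\omega\wedge\omega=0$, this tensor has rank one. Its factors are eigenvectors of $A^*$, and they are coordinates because $\omega\wedge\bar\omega\ne0$.
\end{proof}

Comparing weights, we see that $\fv=\fu_1\oplus\fs$ contains $[\fg,\fg]$ and that $[\fv,\fv]\subset\fs$. Let $V=\exp\fv$. Then $\zeta$ extends to a homomorphism $G\to\C$ with kernel $V$, and $z$ extends to a homomorphism $V\to\C$ with kernel $S$. Extend $z$ to $G$ by setting $z(av)=z(v)$ for $a\in\exp\fu_2$ and $v\in V$. The pair $(z,\zeta)$ is a global smooth chart of $G/S$, and $z(xv)=z(x)+z(v)$ for $v\in V$. We must show that both functions are smooth on $\wt X$.

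\begin{lemma}\label{lem:foliation}
After a real-linear change of $\zeta$, the function $\zeta\colon\wt X\to\C$ is a holomorphic submersion, and $z$ is a holomorphic submersion on each of its fibers.
\end{lemma}

\begin{proof}
In Lemma~\ref{lem:rescale}, the coefficient of $dz\wedge d\bar z\wedge d\zeta$ in $d\alpha_n=0$ involves only components of weight at most $w_0$. In the limit it gives $\partial_{\bar z}g=0$. Thus the orbits of $\exp\fu_1$, parametrized by $z$, are injective holomorphic curves. They are topologically locally flat in the unstable leaves, which are complex surfaces. A singular branch of a plane curve has a knotted link \cite[Section~10]{Mil}, so these curves are immersed. Their velocities form a continuous nowhere vanishing vector field $e_1$ with $Df\,e_1=\mu_1\,e_1\circ f$.

Let $\vartheta=\Omega^u(e_1,\cdot)$, extended by zero on $E^s$. It is a continuous nowhere vanishing $(1,0)$-form with $f^*\vartheta=\mu_2\vartheta$. So $Df|_{E^u}$ is triangular with diagonal $(\mu_1,\mu_2)$, and $\|Df^n\|\le C|\mu_2|^n$.

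Choose a smooth function $\zeta_0$ on $\wt X$ such that $\zeta_0-\zeta$ is $\Gamma$-invariant. The functions $\mu_2^{-n}\zeta_0\circ A^n$ converge uniformly to $\zeta$. Their differentials are bounded, and tend to zero on $\ker\vartheta=\C e_1\oplus E^s$. Therefore
\[
d\zeta=q_1\vartheta+q_2\bar\vartheta,\qquad q_1,q_2\in L^\infty(X).
\]
The relation $\zeta\circ A=\mu_2\zeta$ makes $q_1$ and $q_2$ eigenfunctions of $f$. By Theorem~\ref{thm:B} and (F2), they are constant. Since $\zeta$ is onto, $|q_1|\ne|q_2|$. After a real-linear change we thus have $d\zeta=\vartheta$, which proves the first assertion.

Each fiber of $\zeta$ is foliated by stable leaves, on which $z$ is constant, and by the curves above, on which $z$ is a holomorphic coordinate. The second assertion follows from (F3).
\end{proof}

It remains to prove that $z$ is smooth transversally to the fibers. We use difference quotients, following Kozlov's treatment of quasi-periodic elliptic equations \cite{Koz}.

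\begin{lemma}\label{lem:kozlov}
The function $z$ is smooth on $\wt X$.
\end{lemma}

\begin{proof}
The $V$-orbits form a holomorphic foliation of $X$, defined by $\vartheta=d\zeta$. Except for $\vartheta$, all forms and differentials in this proof are taken along its leaves. Call a form \emph{admissible} if it is continuous together with all its leafwise derivatives. For admissible forms of degree $d-1$, put
\[
\{\eta,\eta'\}=\int_X\eta\wedge\bar\eta'\wedge\vartheta\wedge\bar\vartheta.
\]

Let $\psi,\psi'$ be as in \eqref{eq:smoothing}. For a closed admissible form $\eta$, let $\operatorname{cl}(\eta)\in H^\bullet(\fv,\C)$ be the class of $\int\psi^*\eta\,dm$. It vanishes if $\eta$ has an admissible primitive. By Lemma~\ref{lem:exact}(ii), $\operatorname{cl}$ identifies the cohomology of smooth leafwise forms on $X$ with $H^\bullet(\fv,\C)$. The map $\psi$ has degree $\pm1$, and $V$ acts ergodically on $(N,m)$. So \eqref{eq:pairing} shows that, for closed forms, $\{\eta,\eta'\}$ is a fixed nonzero multiple of the intersection pairing of $\operatorname{cl}(\eta)$ and $\overline{\operatorname{cl}(\eta')}$. By Poincar\'e duality, there are finitely many smooth closed forms $\xi_i$ such that
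\begin{equation}\label{eq:finite}
|\{\eta,\eta\}|\le C\sum_i|\{\eta,\xi_i\}|^2\qquad\text{for all closed admissible }\eta.
\end{equation}

The function $u=z-z\circ\psi'$ is $\Gamma$-invariant, because $\psi'$ moves points along $V$-orbits. It is admissible, and it suffices to show that it is smooth. Dividing the holomorphic volume form of $X$ by $\vartheta$ gives a smooth leafwise holomorphic volume form $\Omega'$. Since $z$ is holomorphic along the leaves,
\[
d(u\,\Omega')=-d(z\circ\psi')\wedge\Omega'.
\]
The right side is smooth and has zero class. So there is a smooth form $\sigma$ such that $\eta=u\,\Omega'+\sigma$ is closed.

Let $Y$ be a smooth real vector field on $X$ with $\vartheta(Y)$ constant. Its flow $\Phi_t$ preserves $\vartheta$, hence the foliation and the pairing. Put $\Delta_t=(\Phi_t^*-1)/t$. We prove by induction on $r$ that $\Delta_t^ru$ is bounded in $L^2(X)$ as $t\to0$.

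The form $\Delta_t^r\eta$ is closed and admissible. By the Leibniz rule and the induction hypothesis, it differs from $(\Delta_t^ru)\,\Omega'$ by a form bounded in $L^2$. Also, $\{\Delta_t^r\eta,\xi_i\}=\pm\{\eta,\Delta_{-t}^r\xi_i\}$ is bounded. Since $\Omega'\wedge\bar\Omega'\wedge\vartheta\wedge\bar\vartheta$ is a constant multiple of a volume form, \eqref{eq:finite} gives
\[
\|\Delta_t^ru\|_2^2\le C\bigl(1+\|\Delta_t^ru\|_2\bigr).
\]
This completes the induction, and shows that $Y^ru\in L^2$ for every $r$.

Finitely many such fields $Y_j$ span $TX$. The operator $\sum_jY_j^{2r}$ is elliptic of order $2r$ and maps $u$ into $L^2$. As $r$ is arbitrary, $u$ is smooth.
\end{proof}

By Lemmas~\ref{lem:foliation} and~\ref{lem:kozlov}, $\wt X\to G/S$ is a smooth submersion. This finishes the proof of Theorem~\ref{thm:one}.

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

By symmetry, assume that $h$ is smooth along stable leaves. We will show that enough polynomials on $U$ are holomorphic on every unstable leaf. The proof is an iteration over scales, of the kind used by Avellaneda and Lin \cite{AL} for Liouville theorems in periodic media.

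Let $\cP$ be the space of complex-valued polynomials on $U$, in real exponential coordinates, that are $x$-holomorphic for every $x$. It is invariant under $P\mapsto P\circ A^{\pm1}$ and under the action $(b\cdot P)(a)=P(b^{-1}a)$ of $U$. Put
\[
\ell=\max\|Df\|,\qquad \Lambda=4\ell.
\]
Let $W\subset\cP$ be the sum of the generalized eigenspaces of $P\mapsto P\circ A$ with eigenvalues of modulus at most $\Lambda$. It is a finite-dimensional unipotent representation of $U$ containing the constants. Let $W'$ be the space of all polynomials $P$ such that $b\cdot P-P\in W$ for every $b\in U$. It is finite-dimensional, $A$-invariant, and contains $W$.

Fix a large ball $B\subset U$ about $e$. For a function $g$ on $U$, write $g_a(b)=g(ab)$ and
\[
\delta(g)=\dist_{L^2(B)}(g,W),\qquad \delta'(g)=\dist_{L^2(B)}(g,W').
\]

\subsection{Passing to a smaller scale}

\begin{lemma}\label{lem:down}
If $B$ is large enough, there are $C$ and $\lambda>1$ such that, for all $x$, all $x$-holomorphic $g$ and all $n\ge1$,
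\[
\delta(g\circ A^{-n})\le C\Lambda^{-n}\delta(g)+C\lambda^{-n}\delta'(g).
\]
\end{lemma}

\begin{proof}
Suppose that $P\in W'$ is $x$-holomorphic on $U$. Then $P_a$ is $xa$-holomorphic, and so is $P$, because $P_a-P\in W$. Since $xU$ is dense, $P\in\cP$. Now use the compactness of $N$ and of the unit sphere in a complement of $W'\cap\cP$ in $W'$. It follows that, for $B$ large, an element of $W'$ that is $x$-holomorphic on $B$ for some $x$ already lies in $\cP$.

For such a ball, $\dist_{L^2(B)}(g,W'\cap\cP)\le C\delta'(g)$. Otherwise there would be $x_j$-holomorphic unit vectors $g_j$, orthogonal to $W'\cap\cP$, with $\delta'(g_j)\to0$. A subsequential limit would contradict the previous paragraph.

Write $g=P+r$ with $P\in W'\cap\cP$ and $\|r\|_{L^2(B)}\le C\delta'(g)$. The eigenvalues of $A$ on $(W'\cap\cP)/W$ have modulus greater than $\Lambda$. Hence
\[
\delta(P\circ A^{-n})\le C\Lambda^{-n}\delta(P)\le C\Lambda^{-n}\delta(g).
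\]
The function $r$ is $x$-holomorphic, and the diameter of $xA^{-n}B$ in the leaf is $O(\lambda^{-n})$ for some $\lambda>1$. By Cauchy's estimate, $|r\circ A^{-n}-r(e)|\le C\lambda^{-n}\delta'(g)$ on $B$.
\end{proof}

\subsection{Passing to a larger scale}
The hypothesis on stable leaves enters in the next lemma. The essential point is that the constant does not depend on $n$.

\begin{lemma}\label{lem:up}
There is a constant $C_*$ such that, for each $n\ge1$, the following holds for some $\varepsilon>0$. If $g$ is $x$-holomorphic on $U$, and $\phi>0$ is a function on $U$ with $\log\phi$ $\varepsilon$-Lipschitz, then
\[
\int\delta'(g_a\circ A^n)^2\,\phi(a)\,da\le C_*\int\delta(g_a)^2\,\phi(a)\,da.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a smooth primitive.}
The projection $\wt X\to G/U$ is a smooth submersion. So $E^u$ is smooth, and so is $\Omega^u$, by the smooth Liv\v sic theorem \cite{LMM}. Take $\psi(x)=x\tau(x)$ as in \eqref{eq:smoothing} with $V=U$. Then $\alpha=\psi^*\Omega^u$ is smooth on $N$. As in Section~\ref{sec:form}, its mean $\omega$ satisfies $\omega\wedge\bar\omega\ne0$.

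We claim that $P\circ\tau$ is smooth on $N$ for $P\in W$. Let $\upsilon\colon G=SU\to U$ be the projection. On $\wt X$, the function $P\circ\upsilon$ is holomorphic along unstable leaves, and smooth along stable leaves by hypothesis. By (F3) it is smooth. The claim follows from $P(\tau(x))=(\upsilon(x)\cdot P)(\upsilon(\psi(x)))$.

We may therefore define $\Xi\in C^k(W^*\otimes C^\infty(N))$ by
\[
\Xi(x)(P)=P(\tau(x))\,\alpha(x).
\]
It is closed: for fixed $P$, the form $a\mapsto\Xi(xa)(P_a)$ is the pullback under $\psi_x$ of the holomorphic form $P\,\Omega^u$. By Lemma~\ref{lem:exact}(ii),
\[
\Xi=\Xi_0+d\gamma,
\]
where $\gamma$ is smooth on $N$ and $\Xi_0\in C^k(W^*)$ is the mean of $\Xi$. The form $\Xi_0$ is closed, and $\Xi_0(1)=\omega$.

\emph{Step 2: an equation with constant coefficients.}
Fix a linear projection $\Pi\colon C^0(U)\to W$ given by integration against smooth functions with compact support in $B$. For an $x$-holomorphic function $g$, define
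\[
F(a)=\Pi(g_a),\qquad r(a)=g(a\tau(xa))-F(a)(\tau(xa)).
\]
The group $U$ acts on $W\otimes C^\infty(U)$ by $(b\cdot F)(a)=b\cdot F(ab)$. Let $\beta=dF\in C^1(W\otimes C^\infty(U))$.

Both $\beta$ and $r$ depend linearly on $g$ and vanish when $g\in W$. Hence they, and each of their left-invariant derivatives, are $O(\delta(g_a))$ at $a$. For $r$ this uses Cauchy's estimates. For the same reason,
\begin{equation}\label{eq:value}
|g(a)-F(a)(e)|\le C\delta(g_a).
\end{equation}

Restrict $\alpha$, $\Xi$ and $\gamma$ to the orbit $xU$. The form $\psi_x^*(g\,\Omega^u)=\langle F,\Xi\rangle+r\alpha$ is closed, where the brackets pair $W$ with $W^*$. Substituting $\Xi=\Xi_0+d\gamma$, we obtain
\begin{equation}\label{eq:cup}
\langle\beta\wedge\Xi_0\rangle=d\sigma,\qquad \sigma=\langle\beta\wedge\gamma\rangle-r\alpha.
\end{equation}
The form $\sigma$ and its derivatives are also $O(\delta(g_a))$.

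\emph{Step 3: a unitary limit.}
Fix $n$. Consider any sequence $(x^l,g^l,\phi^l)$ as in the statement, with $\operatorname{Lip}(\log\phi^l)\to0$ and $\int\delta(g^l_a)^2\phi^l\,da=1$. Take all limits along a free ultrafilter. It suffices to prove
\begin{equation}\label{eq:goal}
\lim_l\int\delta'(g^l_a\circ A^n)^2\,\phi^l(a)\,da\le C,
\end{equation}
with $C$ independent of $n$ and of the sequence. (If the right side in the lemma vanishes, then $g\in W$ and there is nothing to prove.)

Right translations act unitarily on the Hilbert ultraproduct of the spaces $L^2(U,\phi^l\,da)$. Let $\cH$ be the subrepresentation of vectors with continuous orbit maps. By Step~2, the sequences $\beta^l$ and $\sigma^l$ define a closed form $\beta\in C^1(W\otimes\cH^\infty)$ and a form $\sigma\in C^k(\cH^\infty)$. Their norms are at most $C$, and they satisfy \eqref{eq:cup}.

Decompose $\ker Q=\bigoplus\cH_i$ as in Lemma~\ref{lem:exact}(i). The component of $\beta$ in $\cH_i$ has a primitive, $\beta_i=dF_i$. We claim that, uniformly in $i$,
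\begin{equation}\label{eq:primitive}
\|F_i\|\le C(\|\beta_i\|+\|\sigma_i\|).
\end{equation}
Write $F_i=1\otimes v+F'$, with $F'$ taking values in a fixed complement of the constants in $W$. By \eqref{eq:cup}, the form
\[
\langle F_i,\Xi_0\rangle-\sigma_i=\omega\otimes v+\langle F',\Xi_0\rangle-\sigma_i
\]
is closed, so its pairing with itself is zero. Since $\omega\wedge\bar\omega\ne0$, this gives
\begin{equation}\label{eq:constant}
\|v\|\le C(\|F'\|+\|\sigma_i\|).
\end{equation}

To estimate $F'$, consider the map $Y\mapsto(\exp Y\otimes1)F_i$ on $\fu$. It is a polynomial of bounded degree. Its nonconstant part has norm at least $C^{-1}\|F'\|$, because the only invariant elements of $W$ are constants. So its supremum over $\|Y\|\le t$ is at least $C^{-1}t\|F'\|$, for $t\ge1$. On the other hand, unitarity gives
\[
\|(\exp Y\otimes1)F_i\|=\|\exp Y\cdot F_i\|\le\|F_i\|+C_t\|\beta_i\|\qquad(\|Y\|\le t).
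\]
Thus $\|F'\|\le Ct^{-1}\|F_i\|+C_t\|\beta_i\|$. For $t$ large, this and \eqref{eq:constant} prove \eqref{eq:primitive}. Consequently $F_\infty=\sum F_i$ converges in $W\otimes\cH$, and $\|F_\infty\|\le C$.

\emph{Step 4: conclusion.}
For $b\in U$, the sequence $b\cdot F^l-F^l$ defines an element $\kappa(b)\in W\otimes\cH$. The map $\kappa$ is the group cocycle with derivative $\beta$. By Step~3,
\[
\kappa(b)=b\cdot F_\infty-F_\infty+\kappa_0(b),
\]
where $\kappa_0$ is a cocycle with values in $W\otimes Q\cH$. Evaluate the $W$-factor of this identity at the point $b$. The left side is represented by the functions
\[
a\longmapsto F^l(ab)(e)-F^l(a)(b).
\]
The first term on the right is a translate of $F_\infty(e)\in\cH$, so its norm is at most $C$, whatever $b$ is.

The other two terms, as functions of $b$, belong to $W'\otimes\cH$. Indeed, $q(b)=\kappa_0(b)(b)$ is polynomial, and the cocycle identity gives $q(b'b)-q(b)=\kappa_0(b')(b'b)$. Representing their sum by a sequence of functions, and adding $F^l(a)$, we obtain $P^{l,a}\in W'$ such that
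\[
\lim_l\int|F^l(ab)(e)-P^{l,a}(b)|^2\,\phi^l(a)\,da\le C\qquad\text{for every }b\in U.
\]
These integrals are equicontinuous in $b$ on compact sets, by the bounds on $\beta^l$. So we may put $b=A^nb'$ and integrate over $b'\in B$. By \eqref{eq:value}, replacing $F^l(ab)(e)$ by $g^l(ab)$ only changes $C$. Since $W'$ is $A$-invariant, \eqref{eq:goal} follows.
\end{proof}

\subsection{Holomorphic polynomials separate points}

\begin{lemma}\label{lem:separate}
The space $W$ separates the points of $U$.
\end{lemma}

\begin{proof}
Let $g(a)$ be a coordinate of $\varphi(pa)$, with $\varphi$ as in Lemma~\ref{lem:PD}. It has polynomial growth, so for $j\ge0$ and $\varepsilon>0$ the number
\[
E_j=\int\delta(g_a\circ A^{-j})^2\,e^{-\varepsilon|a|}\,da
\]
is finite. Given $n$, take $\varepsilon$ from Lemma~\ref{lem:up}, and apply that lemma to $g\circ A^{-j-n}$ and $\phi(a)=\exp(-\varepsilon|A^{-j-n}a|)$. After a change of variables, it gives
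\[
\int\delta'(g_a\circ A^{-j})^2\,e^{-\varepsilon|a|}\,da\le C_*E_{j+n}.
\]
Together with Lemma~\ref{lem:down}, this yields
\[
E_{j+n}\le C\Lambda^{-2n}E_j+C\lambda^{-2n}E_{j+n},
\]
with $C$ independent of $j$ and $n$. Fix $n$ so large that $E_{j+n}\le(\Lambda/2)^{-2n}E_j$. Then
\begin{equation}\label{eq:decay}
E_j\le(2\ell)^{-2j}E_0\qquad\text{for all multiples $j$ of $n$}.
\end{equation}

Suppose that $W$ does not separate points. By translation invariance, there is $v\ne e$ with $P(bv)=P(b)$ for all $P\in W$ and $b\in U$. Applying a power of $A^{-1}$, we may assume that $B'\cup B'v\subset B$ for some ball $B'$ about $e$. Then every continuous function $F$ on $U$ satisfies
\[
\int_{B'}|F(bv)-F(b)|^2\,db\le4\,\delta(F)^2.
\]

The distance in $X$ between $y$ and $yv$ is bounded below, uniformly in $y$. Therefore the points $pa\,A^{-j}(b)$ and $pa\,A^{-j}(bv)$ are at distance at least $C^{-1}\ell^{-j}$. The map $\varphi$ is bi-Lipschitz on compact sets. Integrating over $|a|\le1$, we find that the sum of the numbers $E_j$ over the coordinates of $\varphi$ is at least $C^{-1}\ell^{-2j}$. This contradicts \eqref{eq:decay}.
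\end{proof}

The evaluation map $\ev\colon U\to W^*$ is injective by Lemma~\ref{lem:separate}. It is an orbit map of a unipotent representation, so it is a closed smooth embedding. For each $x$, the map $xa\mapsto\ev(a)$ is holomorphic. Hence $xa\mapsto a$ is smooth on $W^u(x)$, with derivatives continuous in $x$. By Lemma~\ref{lem:volume}, it is a diffeomorphism.

Thus $h$ is smooth along both foliations, and (F3) shows that it is a $C^\infty$ diffeomorphism. We finish as in \cite{Zh1}. In a left-invariant frame, the complex structure of $X$ is a continuous map $N\to\operatorname{End}(\fg)$. Since $A$ preserves it, its entries span a finite-dimensional $A$-invariant subspace of $L^2(m)$. By (F2) they are constant, so the complex structure is left-invariant. This proves Theorem~\ref{thm:two}.

If the original manifold is an infra-nilmanifold $\Pi\backslash G$, then $\Pi$ acts on $\wt X=G$ by affine biholomorphisms. The conjugacy is therefore a biholomorphism onto a complex infra-nilmanifold, and Theorem~\ref{thm:A} is proved.

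\section{Pure examples in higher codimension}\label{sec:ex}

We use the construction of Borel and Smale \cite{Sma}. Let $\fn=\fn_1\oplus\fn_2$ be a graded two-step nilpotent Lie algebra over $\Q$, and let $\mu=3+2\sqrt2$. Regard $\fn\otimes\Q(\sqrt2)$ as a rational Lie algebra, and let $A$ act on $\fn_j\otimes\Q(\sqrt2)$ by multiplication by $\mu^j$. Since $\mu$ is a unit, $A$ induces a hyperbolic automorphism of a nilmanifold. Both $\fu$ and $\fs$ are isomorphic to $\fn\otimes\R$. If $\fn$ has an integrable complex structure preserving the grading, then $A$ is holomorphic.

Measure weights in units of $\log\mu$. For the Heisenberg algebra $\fh_{2n+1}$ with its usual grading, $H^j(\fh_{2n+1})$ has weight $j$ when $j\le n$, and weight $j+1$ when $j>n$. The K\"unneth formula gives two pure families.

First, take $\fn=\fh_{2n+1}\oplus\Q$, with the extra line placed in $\fn_2$. The standard complex structure on $\fn_1$, together with any complex structure on the plane $\fn_2$, is integrable. Here $k=n+1$, and
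\[
H^{n+1}(\fn)=H^{n+1}(\fh_{2n+1})\oplus\bigl(H^n(\fh_{2n+1})\otimes H^1(\Q)\bigr)
\]
has the single weight $n+2$.

Second, take $\fn=\fh_{2n+1}\otimes\Q(i)$, regarded as a rational Lie algebra. Here $k=2n+1$, and $\fn\otimes\C$ is a sum of two Heisenberg algebras. In each term $H^j\otimes H^{2n+1-j}$ of the middle cohomology, exactly one of the two degrees exceeds $n$. Every term therefore has weight $2n+2$.

The first family provides a non-toral example in each codimension $k\ge2$. For both families, Theorem~\ref{thm:A} shows that every holomorphic Anosov diffeomorphism with this linear model is holomorphically affine.

\end{document}
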